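\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[in]{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
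\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\len}{length}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{Q}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Coarse base change detects wild automorphisms that do not lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coarse moduli space of a $\bZ$-flat Deligne--Mumford stack need not commute with reduction modulo $p$. We prove, in any dimension, that it never does so at a point whose stabilizer has a quotient of order $p$ that kills the automorphisms that lift to characteristic $0$. We then settle the problem for the Hilbert modular stack of every totally real field $F$: base change to $\bF_p$ fails, and the $\bF_p$-fiber of the coarse space is not normal, exactly when $F$ contains $\bQ(\zeta_{2p})^+$ and is ramified over it above $p$. For modular curves, we settle the problem over the ordinary locus at every level and give a criterion at the supersingular points that answers a question of \v{C}esnavi\v{c}ius. The method also proves purity for $p$-group torsors over local rings of depth at least $3$ and residue characteristic $p$.
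\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coarse base change over $\bZ$}
A moduli stack $\sX$ over $\bZ$ gives rise to two spaces in characteristic $p$: the fiber $X_{\bF_p}$ of its coarse moduli space $X$, and the coarse moduli space of its fiber $\sX_{\bF_p}$. The first is a degeneration of $X_\bQ$, while the second is the one that deformation theory in characteristic $p$ describes. When they agree, we say that \emph{coarse base change holds at $p$}. Our goal is to exhibit a general obstruction to this property and to use it to decide when the property holds for Hilbert modular varieties and for a large class of modular curves.

\subsection{Known results on coarse base change} \label{known}
Coarse base change holds at $p$ if $\sX$ is \emph{tame at $p$}, that is, if its stabilizers in characteristic $p$ have order prime to $p$ (see \cite[3.3]{AOV08}). It also holds in some wild cases, notably for the moduli stack of elliptic curves \cite[VI]{DR73} and for the quotient of a smooth relative curve by a finite group that acts generically freely on each fiber \cite[Notes on Chapters 8 and 10]{KM85} (see also \cite{BM04}). For the modular curves of the standard levels, the table \cite[8.5.4]{KM85} records what Katz and Mazur knew away from $j = 0, 1728, \infty$.

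\v{C}esnavi\v{c}ius \cite{Ces17} showed that coarse base change fails at $2$ for infinitely many modular curves, among them $\sX_1(4)$. In his examples the stabilizer grows along an entire component of the $\bF_2$-fiber, and the proof compares the degrees of two finite maps over that component. He asked whether a modular curve can fail coarse base change at closed points only and, in particular, whether it can fail at $3$. Such a failure is invisible to a comparison of degrees.

\subsection{The nature of our results}
Our basic result makes no assumption on the dimension, on the singularities, or on the codimension of the locus where the stabilizer grows. For a geometric point $x$ of $\sX$, let $G_x$ be its stabilizer and let $G_x^0 \subset G_x$ be the subgroup generated by the automorphisms that lift to characteristic $0$ (see \S\ref{conv} for this and for our standing hypotheses on stacks).

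\begin{thm} \label{intro-crit}
Let $x$ be a geometric point of characteristic $p$ of a $\bZ$-flat Deligne--Mumford stack. If $G_x/G_x^0$ has a quotient of order $p$, then coarse base change fails at $x$.
\end{thm}

The criterion \cite[2.1]{Ces17} falls under the case $G_x = \{\pm 1\}$, $G_x^0 = 1$. No stronger conclusion can be drawn from the pair $(G_x, G_x^0)$ alone (Remark \ref{sharp}). The theorem supplies a converse to the result on tame stacks: if the stabilizers of $\sX_\bQ$ have order prime to $p$, then $\sX$ is tame at $p$ if and only if coarse base change holds at $p$ for every stack that is representable and \'etale over $\sX$ (Corollary \ref{tame}).

The obstruction occurs even when there is no level structure. Let $F$ be a totally real field, let $\sM$ be its Hilbert modular stack over $\bZ$ in the sense of Deligne and Pappas, with all the polarization modules taken together (see \S\ref{DP}), and let $M$ be the coarse space of $\sM$. For a prime $p$, set
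\[
F_0 := \bQ(\zeta_{2p})^+, \qquad \text{so that $F_0 = \bQ$ for $p \in \{2, 3\}$.}
\]

\begin{thm} \label{intro-Hilbert}
For every totally real field $F$ and every prime $p$, the following are equivalent:
\begin{enumerate}
\item[\upshape(i)] coarse base change fails for $\sM$ at $p$;
\item[\upshape(ii)] the fiber $M_{\bF_p}$ is not normal;
\item[\upshape(iii)] $F$ contains $F_0$, and $F/F_0$ is ramified at some prime above $p$.
\end{enumerate}
\end{thm}

In contrast, the fibers of the stack $\sM$ are always normal \cite{DP94}. For example, the coarse Hilbert modular surface of a real quadratic field commutes with arbitrary base change if and only if the discriminant is prime to $6$.

For modular curves, Theorem \ref{ordinary} determines all the open subgroups $H \subset \GL_2(\wh{\bZ})$ for which coarse base change holds over the ordinary locus, and so completes the table of Katz and Mazur. Theorem \ref{supersingular} treats the supersingular points when $H$ has no elliptic points of order $p$, except for those points at which every automorphism of the elliptic curve preserves the level structure. Both questions recalled in \S\ref{known} have positive answers (Remark \ref{answer}).

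\subsection{The methods and their precedents}
Theorem \ref{intro-crit} rests on the triviality of the Herbrand quotient of an action of $\bZ/p\bZ$ with an isolated fixed point. For rings of integers of number fields this goes back to Yokoi \cite{Yok63}. Over a field of characteristic $p$, the nonvanishing of the relevant $H^1$ is immediate from the constant cocycles, and its consequences for depth are studied in \cite{Fog81} and \cite{GK03}. Such cocycles do not exist in a $\bZ$-flat ring. The closest result known to us in mixed characteristic is Koll\'ar's theorem on torsion in local Picard groups in depth at least $3$ (see \cite[Ch.~2]{Kol23}), which is also proved with an Euler characteristic and which Kummer theory relates to our Corollary \ref{purity}.

To prove failure in Theorem \ref{intro-Hilbert}, we move a wild automorphism along a pencil of isogenous abelian varieties. Pencils of this kind are due to Moret-Bailly \cite{MB81}, and on Hilbert modular surfaces they appear in \cite{BG99}. For the converse, we compute the Tate cohomology of the local rings of $\sM$. We use the Pappas--Rapoport resolution, the Hasse invariants of Reduzzi and Xiao \cite{RX17}, and a splitting by differential operators modeled on the dual BGG complex of Faltings \cite{Fal83}.

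We do not obtain a classification of all modular curves. What remains is the following.

\begin{Q}
Let $p \in \{2, 3\}$. Is there a group-theoretic criterion for coarse base change at the supersingular points of a modular curve that have a stabilizer of order $12$ or $24$, or to which an elliptic point of order $p$ specializes?
\end{Q}

\subsection{Notation and conventions} \label{conv}
A \emph{stack} is a $\bZ$-flat Deligne--Mumford stack $\sX$ that has finite inertia and is locally of finite type over some Noetherian ring. We write $\pi\colon \sX \to X$ for its coarse space. For a geometric point $x$, the group $G_x$ acts on the strict Henselization $R_x$ of $\sX$ at $x$, trivially on the residue field. Over an \'etale neighborhood of $x$ in $X$, the stack is the quotient of an affine scheme by $G_x$ \cite[11.3.1]{Ols16}. Thus $R_x^{G_x}$ is the strict Henselization of $X$ at $x$; it is Noetherian, and $R_x$ is finite over it. An element of $G_x$ \emph{lifts to characteristic $0$} if it fixes a geometric point of $\Spec (R_x \otimes \bQ)$.

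If $x$ has characteristic $p$, then \emph{coarse base change holds at $x$} if the injection $R_x^{G_x}/p \to (R_x/p)^{G_x}$ is bijective. It holds at $p$ if and only if it holds at every such $x$. The cokernel of this injection is the $p$-torsion of the $p$-primary group $H^1(G_x, R_x)$, so
\begin{equation} \label{H1}
\text{coarse base change holds at $x$} \quad \Longleftrightarrow \quad H^1(G_x, R_x) = 0.
\end{equation}
These groups are the stalks of the coherent sheaf $R^1\pi_*\cO_\sX$, so the locus of failure is closed. If they all vanish, then, by the universal coefficient theorem, $X$ commutes with every base change from $\bZ$. Since $R_x$ is torsion free, dividing $G_x$ by a normal subgroup that acts trivially does not change $H^1$.

A module over a finite group $P$ is \emph{acyclic} if all its Tate cohomology groups $\wh{H}^n(P, -)$ vanish. For an additive endomorphism $\theta$ of a $P$-module,
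\begin{equation} \label{trace}
\textstyle \sum_{\sigma \in P} \sigma \theta \sigma^{-1} \quad \text{acts as $0$ on Tate cohomology,}
\end{equation}
because it factors through an induced module. In particular, if $P$ acts on a ring $R$, then the ideal $\Tr(R) \subset R^P$ kills the Tate cohomology of every equivariant $R$-module. This is the unit ideal if $P$ acts freely on the geometric points of $\Spec R$, since then $\Spec R \to \Spec R^P$ is a $P$-torsor.

\section{The effect on coarse base change of automorphisms that do not lift} \label{main}

By \eqref{H1}, Theorem \ref{intro-crit} is a consequence of the following statement about rings.

\begin{thm} \label{crit}
Let a finite group $G$ act on a local ring $R$ of residue characteristic $p$, trivially on the residue field, and suppose that $R^G$ is Noetherian and that $R$ is finite over $R^G$. If a normal subgroup $N \subset G$ of index $p$ contains the stabilizer of every geometric point of $\Spec R[\frac1p]$, then
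\[
H^1(G, R) \neq 0.
\]
\end{thm}

We will obtain this by comparing $H^1$ with $\wh{H}^0$, whose nonvanishing is easy to see.

\begin{lemma} \label{Herbrand}
Let a group $C$ of order $p$ act on a ring $R$. Suppose that $S := R^C$ is Noetherian and local, that $R$ is finite over $S$, and that $\Spec R \to \Spec S$ is a $C$-torsor away from the closed point. Then
\[
\len_S H^1(C, R) = \len_S (S/\Tr(R)) < \infty.
\]
\end{lemma}

\begin{proof}
The quotient $S/\Tr(R)$ is supported at the closed point. By \eqref{trace}, the Tate cohomology groups of every finite equivariant $R$-module $K$ therefore have finite length over $S$, and we set
\[
h(K) := \len_S \wh{H}^0(C, K) - \len_S \wh{H}^1(C, K).
\]
Since the cohomology of $C$ has period $2$, the function $h$ is additive in short exact sequences. It vanishes if $K$ has finite length, as one sees by counting the lengths of the kernels and images of $\Tr$ and $\sigma - 1$ for a generator $\sigma$ of $C$. We prove that $h(K) = 0$ for every $K$ by Noetherian induction on the support of $K$ in $\Spec S$. The case $K = R$ is the claim.

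We may assume that the support has a generic point $\fq$ that is not the closed point. Give $\bZ[C]$ the regular action and set
\[
K' := K \otimes_\bZ \bZ[C] = K \otimes_R (R \otimes_\bZ \bZ[C]).
\]
This is an induced $C$-module, so $h(K') = 0$. The equivariant $R_\fq$-module $R_\fq \otimes_\bZ \bZ[C]$ descends along the torsor to a projective module of rank $p$ over the local ring $S_\fq$, and hence is equivariantly isomorphic to $R_\fq^{\oplus p}$. Thus $K_\fq^{\oplus p} \simeq K'_\fq$. After clearing denominators, we get an equivariant $R$-linear map $K^{\oplus p} \to K'$ that is bijective at $\fq$. Its kernel and cokernel have strictly smaller support than $K$, so $h$ vanishes on them. Consequently, $p \cdot h(K) = h(K') = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Set $C := G/N$ and $R' := R^N$. Inflation embeds $H^1(C, R')$ into $H^1(G, R)$, so it is enough to prove that the former is nonzero.

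The geometric points of $\Spec R'$ are the $N$-orbits of those of $\Spec R$. If $g \in G$ preserves the orbit of a point $y$ of characteristic $0$, then $ng$ fixes $y$ for some $n \in N$, and so $g \in N$. Thus the fixed locus of $C$ in $\Spec R'$ lies in characteristic $p$. It contains the closed point, so its image in $\Spec R^G$ is closed and nonempty. Let $\fq$ be a generic point of this image.

Lemma \ref{Herbrand} applies to $R'_\fq$. At a fixed geometric point $y$ above $\fq$, every $r \in R'_\fq$ satisfies $\Tr(r)(y) = p \cdot r(y) = 0$. Hence the trace is not surjective, and $H^1(C, R')_\fq = H^1(C, R'_\fq) \neq 0$.
\end{proof}

\begin{rem} \label{sharp}
Let $G$ be a finite group and let $G^0 \subset G$ be a normal subgroup such that $G/G^0$ has no quotient of order $p$. Let $R$ be the ring of those functions $G/G^0 \to \bZ_p$ that are constant modulo $p$. The kernel of $R \to \bF_p$ is an induced $G/G^0$-module, so $H^1(G, R) = H^1(G/G^0, \bF_p) = 0$. Thus the closed point of $[(\Spec R)/G]$ satisfies coarse base change and has $(G_x, G_x^0) = (G, G^0)$. On the other hand, coarse base change can fail when $G_x^0 = G_x$, as it does for $t \mapsto -t$ on $\bZ[t]$.
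\end{rem}

\begin{cor} \label{tame}
Let $\sX$ be a stack, and consider the condition
\begin{equation} \label{etale}
\text{coarse base change holds at $p$ for every stack $\sU$ that is representable and \'etale over $\sX$.}
\end{equation}
This condition implies that every automorphism of $p$-power order of a geometric point of $\sX_{\bF_p}$ lifts to characteristic $0$. If the stabilizers of $\sX_\bQ$ have order prime to $p$, then \eqref{etale} holds if and only if $\sX$ is tame at $p$.
\end{cor}

\begin{proof}
Let $C \subset G_x$ be a cyclic $p$-subgroup and let $[V/G_x]$ be a chart at $x$ as in \S\ref{conv}. Theorem \ref{intro-crit} for $\sU = [V/C]$ shows that $C$ is generated by elements that lift. Since the subgroups of $C$ are totally ordered, one of these elements generates $C$, so all of $C$ lifts. This gives the first claim and one direction of the second. For the other direction, if $\sX$ is tame at $p$, then so is every $\sU$.
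\end{proof}

The next consequence is not needed later. For $\bF_p$-algebras it follows from Artin--Schreier theory, and for complete intersections it is a case of Grothendieck's purity theorem \cite[X.3.4]{SGA2}.

\begin{cor} \label{purity}
Let $(S, \fm)$ be a Noetherian local ring of residue characteristic $p$ and depth at least $3$, and let $P$ be a finite $p$-group. Every $P$-torsor $V$ over $U := \Spec S \setminus \{\fm\}$ extends to a $P$-torsor over $\Spec S$.
\end{cor}

\begin{proof}
We first suppose that $\#P = p$ and set $R := \Gamma(V, \cO_V)$. Then $R^P = \Gamma(U, \cO_U) = S$, and $\Spec R$ restricts to $V$ over $U$. Every vector bundle on the quasi-affine $U$ embeds into a trivial one, so $R$ is finite over $S$. The Hochschild--Serre spectral sequence embeds $H^1(P, R)$ into $H^1(U, \cO_U) = H^2_\fm(S) = 0$. By Lemma \ref{Herbrand}, the trace is surjective. Hence $P$ fixes no geometric point above $\fm$, and $\Spec R$ is a torsor.

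In general, we choose a normal subgroup $P' \subset P$ of index $p$ and extend $V/P'$ to a finite \'etale $S$-scheme. Its local rings at the closed points have depth at least $3$, so we conclude by induction on $\#P$.
\end{proof}

\section{Coarse base change fails at many wild points of modular curves} \label{curves}

In this section $H \subset \GL_2(\wh{\bZ})$ is any open subgroup and $\sY_H$ is the elliptic curve locus of the level $H$ modular stack $\sX_H$ of \cite[IV.3.3]{DR73}. To apply Theorem \ref{intro-crit}, we express the stabilizers of $\sY_H$ in terms of $H$.

\subsection{The stabilizers} \label{stabilizers}
For an elliptic curve $E$ over an algebraically closed field $k$, a Drinfeld basis of $E[n]$ is the same as a surjection $(\bZ/n\bZ)^2 \to E[n](k)$. The stack of Drinfeld bases is regular and finite flat over the stack of elliptic curves \cite[5.1.1]{KM85}. If $H$ contains the principal congruence subgroup of level $n$, then, over an \'etale chart of the latter stack, $\sY_H$ is therefore the scheme quotient by $H$ of the scheme of such bases. It follows that the points $x$ of $\sY_H$ above $E$ are the orbits $\alpha H$ of surjections
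\[
\textstyle \alpha\colon \wh{\bZ}^2 \to \varprojlim_n E[n](k), \qquad \text{and that} \qquad G_x = \{g \in \Aut(E) \mid g\alpha \in \alpha H\}.
\]
The group $Z := H \cap \{\pm 1\}$ fixes every geometric point, so it acts trivially on the reduced rings $R_x$. In characteristic $0$, the map $\alpha$ is bijective, so $G_x \cap \{\pm 1\} = Z$ and $\#(G_x/Z) \le 3$. An \emph{elliptic point of order $p$} is a point of characteristic $0$ with $\#(G_x/Z) = p$.

The stack $\sY_H$ is tame at every $p \ge 5$. For $p \in \{2, 3\}$, an ordinary curve has automorphism group $\{\pm 1\}$, and there is a single supersingular curve. Its automorphism group $\Delta_p$ is $\SL_2(\bF_3)$ if $p = 2$ and is $\bZ/3\bZ \rtimes \bZ/4\bZ$ if $p = 3$. The prime to $p$ Tate module embeds $\Delta_p$ into $\prod_{\ell \neq p} \GL_2(\bZ_\ell)$. If $H^{(p)}$ is the image of $H$ in this product, then the stabilizers of the supersingular points are the intersections of $\Delta_p$ with the conjugates of $H^{(p)}$.

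\begin{thm} \label{ordinary}
Coarse base change holds at the ordinary points of $\sY_H$ of odd characteristic. It fails at some ordinary point of characteristic $2$ if and only if $-1 \notin H$ and there is an $h = (h_\ell) \in H$ with
\begin{equation} \label{h}
\det(h_2 + 1) = 0 \qquad \text{and} \qquad h_\ell = -1 \quad \text{for every odd prime $\ell$.}
\end{equation}
In that case it fails at some point above each ordinary elliptic curve of characteristic $2$.
\end{thm}

\begin{proof}
The ordinary points of odd characteristic are tame. An ordinary point $x = (E, \alpha H)$ of characteristic $2$ has $G_x \subset \{\pm 1\}$, and hence $G_x^0 = Z$. If $G_x = Z$, then $G_x$ acts trivially and coarse base change holds. Otherwise it fails by Theorem \ref{intro-crit}.

The second case occurs when $-1 \notin H$ and $-\alpha = \alpha h$ for some $h \in H$. For odd $\ell$, the component $\alpha_\ell$ is bijective, so the equation says that $h_\ell = -1$. The component $\alpha_2$ may be any surjection $\bZ_2^2 \to \bZ_2$, and one with $\alpha_2 (h_2 + 1) = 0$ exists if and only if $\det(h_2 + 1) = 0$. These conditions do not depend on $E$.
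\end{proof}

\begin{thm} \label{supersingular}
Let $p \in \{2, 3\}$ and suppose that $\sY_H$ has no elliptic points of order $p$.
\begin{enumerate}
\item[\upshape(a)] At a point $x$ of characteristic $p$ with $G_x \neq \Delta_p$, coarse base change holds if and only if $p \nmid \#(G_x/Z)$.
\item[\upshape(b)] Suppose that $H^{(p)}$ contains no conjugate of $\Delta_p$, as is the case if $H \subset \Gamma_0(\ell)$ for some prime $\ell \neq p$. For $p = 3$, coarse base change fails at $p$ if and only if $H^{(3)}$ has an element with characteristic polynomial $T^2 + T + 1$. For $p = 2$, it fails at $p$ if and only if either $H^{(2)}$ has an element with characteristic polynomial $T^2 + 1$, or $-1 \in H^{(2)}$ and $-1 \notin H$.
\end{enumerate}
\end{thm}

\begin{proof}
If $p \nmid \#(G_x/Z)$, then $H^1(G_x, R_x) = H^1(G_x/Z, R_x) = 0$. For the converse, every proper subgroup of $\Delta_p$ is cyclic or quaternion of order $8$, so $G_x/Z$ is nilpotent. If $p$ divides its order, then it has a quotient of order $p$. This quotient kills $G_x^0$, because $G_y/Z$ has order prime to $p$ for every $y$ of characteristic $0$. Theorem \ref{intro-crit} then gives (a).

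Under the hypothesis of (b), part (a) applies to every point. Thus failure means that some $G_x$ contains an element of $p$-power order outside $Z$. Such an element has order $3$, has order $4$, or is $-1$. For each of the two polynomials, the elements of $\GL_2(\bZ_\ell)$ with that characteristic polynomial form a single conjugacy class. The criterion now follows from \S\ref{stabilizers}, since $-1 \in H^{(2)}$ whenever $-1$ stabilizes a point of characteristic $2$. Finally, the commutator subgroup of $\Delta_p$ is a nontrivial $p$-group, whereas that of the $\ell$-component of $\Gamma_0(\ell)$ is pro-$\ell$. This proves the claim about $H \subset \Gamma_0(\ell)$.
\end{proof}

\begin{rem}
The entries of \cite[8.5.4]{KM85} left open in \cite{Ces17} are those of $[\Gamma_1(2^n)]$ with $n \ge 3$ and of $[\Gamma_0(2^n; a, 0)]$ with $a \ge 3$. Each of these groups omits $-1$ and contains an $h$ as in \eqref{h}, with $h_2$ diagonal with the entries $1$ and $-1$. All these entries are therefore negative.
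\end{rem}

\begin{rem} \label{answer}
The stack $\sY_{\Gamma_0(n)}$ has no elliptic points of order $p$ when $p^2 \mid n$. The theorems above thus show that coarse base change fails for $\sX_{\Gamma_0(20)}$ at $2$ and for $\sX_{\Gamma_0(63)}$ at $3$, even though in both cases it holds over the fiberwise dense ordinary locus.
\end{rem}

\section{Coarse base change fails for $\sM$ when $F/F_0$ is ramified} \label{fails}

For the rest of the paper, we fix a totally real field $F$ of degree $d$ with ring of integers $\cO$ and a prime $p$, and we set $k := \overline{\bF}_p$ and $W := W(k)$. We let $\zeta$ be a root of unity of order $p$ if $p$ is odd and of order $4$ if $p = 2$, so that $F_0 = \bQ(\zeta + \zeta^{-1})$. In this section we construct a point of $\sM$ to which Theorem \ref{intro-crit} applies.

\subsection{The stack $\sM$} \label{DP}
For a fractional ideal $\fc$ of $F$, the stack $\sM_\fc$ parametrizes abelian schemes $A$ of relative dimension $d$ with an action of $\cO$ and a \emph{$\fc$-polarization}. The latter is an $\cO$-linear map from $\fc$ to the symmetric $\cO$-linear homomorphisms $A \to A^\vee$ that sends totally positive elements to polarizations and induces an isomorphism $A \otimes_\cO \fc \simeq A^\vee$. The stack $\sM_\fc$ is separated, flat, and of finite type over $\bZ$, and its fibers are normal of dimension $d$ \cite[\S2]{DP94}. It depends only on the narrow ideal class of $\fc$, and $\sM$ is the disjoint union over these classes. The automorphism $-1$ acts trivially on every $R_x$.

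The Tate modules, the Dieudonn\'e module, and $H^1_{\mathrm{dR}}$ of $A$ are locally free of rank $2$ over the tensor products of $\cO$ with their coefficient rings \cite[1.3]{Rap78}. The $\fc$-polarization identifies their second exterior powers over these tensor products with modules that do not depend on $A$ (cf.~\cite[2.5]{RX17}). In particular, automorphisms act on them with determinant $1$.

\begin{lemma} \label{auts}
Let $x$ be a geometric point of $\sM$.
\begin{enumerate}
\item[\upshape(a)] If $u \in G_x \setminus \{\pm 1\}$, then $u + u^{-1} \in F$, and $F[u]$ is a totally imaginary quadratic extension of $F$.
\item[\upshape(b)] Up to isomorphism, only finitely many $x \in \sM(k)$ have $G_x^0 \neq \{\pm 1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $\tau := u + u^{-1}$ acts on the $\ell$-adic Tate module through an element of $\cO \otimes \bZ_\ell$. Since $\End(A) \otimes \bZ_\ell$ acts faithfully, $\tau \in F$. The eigenvalues of $u$ are mutually inverse roots of unity with sum $\tau$. If $\tau = \pm 2$, then $u = \pm 1$ because $u$ has finite order. Otherwise $T^2 - \tau T + 1$ has no real root under any embedding of $F$, and (a) follows.

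By (a), a complex point with a stabilizer other than $\{\pm 1\}$ has complex multiplication. The set of such points of $M_\bC$ is thus countable. It is also closed, and hence finite. The closure of its image in $M$ has finite fibers over $\bZ$, which gives (b).
\end{proof}

\subsection{The choice of a pencil} \label{pencil}
Suppose that $F_0 \subset F$ and that a prime $\fp \mid p$ of $F$ is ramified over $F_0$. Let $e \ge 2$ and $f$ be its ramification index and residue degree over $\bQ$, and set $L := F(\zeta)$. In $\cO_L$, the element $(1 - \zeta)^2$ generates the same ideal as the prime of $F_0$ above $p$. This ideal is divisible by $\fp^2$, so
\begin{equation} \label{zeta}
\zeta \equiv 1 \bmod \fp\cO_L.
\end{equation}

We choose a CM type $\Phi \subset \Hom(L, \overline{\bQ}_p)$ as follows. If $\fp$ ramifies in $L$, then $\Phi$ is arbitrary. If not, then each $i\colon \cO/\fp \to k$ has two extensions to $\cO_L$, and we require that both be induced by members of $\Phi$. This is possible because $i$ is induced by $e \ge 2$ embeddings of $F$.

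An abelian variety in characteristic $0$ with complex multiplication by $\cO_L$ of type $\Phi$ has a $\fc$-polarization for some $\fc$, given by the $\cO$-bilinear alternating forms on its period lattice. This structure is preserved by $\zeta$, whose norm to $F$ is $1$. By potential good reduction, we get a point $A \in \sM_\fc(k)$ with an action of $\cO_L$. Its covariant Dieudonn\'e module $D$ is free of rank $1$ over $\cO_L \otimes W$.

The module $\Lie A = D/\Ver(D)$ is cyclic over $\cO_L \otimes k$. Its generalized eigenspace for a homomorphism $\cO_L \to k$ has dimension equal to the number of members of $\Phi$ that induce this homomorphism. If $\fp$ ramifies in $L$, then the part above $i$ is $k[\Pi]/(\Pi^e)$, with $\fp$ acting through $(\Pi^2)$. If not, then this part is a sum of two nonzero cyclic modules. In both cases, $\Lie A/\fp \Lie A$ has dimension $2f = \dim_k (D/\fp D)$. Hence $\Ver(D) \subset \fp D$. Frobenius and Verschiebung are adjoint for the pairing of an $\cO$-linear polarization of degree prime to $p$, so also $\Frob(D) \subset \fp D$. Together with \eqref{zeta}, this shows that every $\cO \otimes W$-submodule between $\fp D$ and $D$ is a $\zeta$-stable Dieudonn\'e submodule.

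Write $D/\fp D = \bigoplus_i D_i/\fp D_i$, where $D_i$ is the direct factor of $D$ that belongs to $i\colon \cO/\fp \to k$. Each summand is a plane. We single out one index $i_0$ and fix a line in each of the other planes. A line $t \subset D_{i_0}/\fp D_{i_0}$ then determines a submodule $D_t \subset D$, the preimage of the sum of all the lines, and hence an $\cO[\zeta]$-linear isogeny $A_t \to A$ of $p$-power degree. Over $\cO \otimes W$ we have $\bigwedge^2 D_t = \fp \bigwedge^2 D$. Therefore, the quasi-isogeny
\[
A_t \otimes_\cO \fp^{-1}\fc \to A_t^\vee
\]
obtained by pulling back the polarizations of $A$ is bijective on the Dieudonn\'e module and on all the Tate modules, and so is an isomorphism. We get a point $x_t \in \sM_{\fp^{-1}\fc}(k)$ with $\zeta \in G_{x_t}$.

\begin{thm} \label{Hilbert-fails}
If $F_0 \subset F$ and $F/F_0$ is ramified at some prime above $p$, then coarse base change fails for $\sM$ at $p$. More precisely, it fails at $x_t$ for all but finitely many $t$.
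\end{thm}

\begin{proof}
An isomorphism $x_t \simeq x_{t'}$ is an $F$-linear quasi-isogeny $u$ of $A$ that preserves the polarizations and the Tate modules and maps $D_t$ onto $D_{t'}$. Since $pD \subset D_t$, we have $pu \in \End(A)$. By the positivity of the Rosati involution, all these $u$, for all $t$ and $t'$, lie in one finite set $\Sigma$. It follows that each isomorphism class contains only finitely many $x_t$. By Lemma \ref{auts}~(b), we then have $G^0_{x_t} = \{\pm 1\}$ for all but finitely many $t$.

Suppose that a $u \in \Sigma$ lies in $G_{x_t}$ for three values of $t$. Then it preserves $D_{i_0}$, which is the sum of the corresponding factors of these $D_t$, and it preserves three lines in $D_{i_0}/\fp D_{i_0}$. It thus acts on this plane by a scalar, which is $\pm 1$ because $\det u = 1$. An automorphism of $D_{i_0}$ of finite order that is trivial modulo $\fp$ has $p$-power order, and the field $F[u]$ acts faithfully on $D_{i_0}[\frac1p]$. Hence $u$ or $-u$ has $p$-power order.

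The remaining elements of $\Sigma$ lie in $G_{x_t}$ for at most two $t$ each. Thus, for all but finitely many $t$, the group $G_{x_t}/G_{x_t}^0 = G_{x_t}/\{\pm 1\}$ is a $p$-group. It is nontrivial because it contains the class of $\zeta$, so Theorem \ref{intro-crit} applies.
\end{proof}

\section{Coarse base change holds for $\sM$ in the remaining cases} \label{holds}

We now assume that either $F_0 \not\subset F$ or $F/F_0$ is unramified above $p$. We fix an $x \in \sM(k)$ and set $\overline{R} := R_x/p$. The main task is to show that $\overline{R}$ has the same Tate cohomology as $k$ under every nontrivial $p$-subgroup
\[
P \subset G_x/\{\pm 1\}.
\]
We fix such a $P$ and begin by describing it and by resolving the singularity of $\overline{R}$.

\subsection{The group $P$} \label{P}
The group $G_x$ contains an element of order $p$ if $p$ is odd and of order $4$ if $p = 2$. By Lemma \ref{auts}~(a), we get $F_0 \subset F$, so $F/F_0$ is unramified above $p$. The same lemma then excludes elements of order $p^2$ if $p$ is odd and of order $8$ if $p = 2$. A finite $p$-subgroup of $\SL_2$ in characteristic $0$ is cyclic or generalized quaternion, so
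\[
P \simeq \bZ/p\bZ, \qquad \text{or} \qquad p = 2 \ \text{ and } \ P \simeq (\bZ/2\bZ)^2.
\]
The group $P$ acts on the module $\cH := H^1_{\mathrm{dR}}$ of the universal abelian scheme over $\overline{R}$. Indeed, for odd $p$ it lifts uniquely to $G_x$, and for $p = 2$ the automorphism $-1$ acts trivially on $\cH$.

Every prime of $F$ above $p$ has ramification index $e := [F_0 : \bQ]$ and uniformizer $\varpi := 2 - \zeta - \zeta^{-1}$. Thus $\cH = \bigoplus_i \cH_i$, where $i$ ranges over the homomorphisms $\cO \to k$ and $\cH_i$ is free of rank $2$ over $\overline{R}[\varpi]/(\varpi^e)$. The Hodge filtration is a sum of subbundles $\omega_i \subset \cH_i$ of rank $e$.

Let $\sigma \in G_x$ be an element of $p$-power order that lifts a nontrivial element of $P$. It makes the $i$-th factor of the crystalline cohomology of $x$, which has rank $2e$ over $W$, a free module of rank $1$ over the discrete valuation ring $W[\zeta]$. In this ring, $\varpi$ is a unit multiple of $(\sigma - 1)^2$. Therefore,
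\begin{equation} \label{Jordan}
\sigma \text{ acts on the closed fiber } \cH_i(x) \text{ by a single Jordan block of size } 2e.
\end{equation}

\subsection{The resolution} \label{resolution}
Let $Y \to \Spec \overline{R}$ be the projective scheme of flags of subbundles
\[
0 = \cF_{i, 0} \subset \cF_{i, 1} \subset \dots \subset \cF_{i, e} = \omega_i \qquad \text{with} \qquad \operatorname{rk} \cF_{i, j} = j \quad \text{and} \quad \varpi \cF_{i, j} \subset \cF_{i, j - 1},
\]
one for each $i$. This is the pullback of the Pappas--Rapoport splitting model, and it equals $\Spec \overline{R}$ if $e = 1$. We use the following two known facts.

First, the splitting model is smooth of dimension $d$. By Grothendieck--Messing theory, the first order deformations of a closed point of $Y$ are the lifts of its flags to $\cH(x) \otimes_k k[\epsilon]/(\epsilon^2)$. Once $\cF_{i, j - 1}$ has been lifted, the next step may be any lift of the line
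\[
\omega_{i, j} := \cF_{i, j}/\cF_{i, j - 1} \qquad \text{in the rank $2$ bundle} \qquad \cH_{i, j} := (\varpi^{-1}\cF_{i, j - 1})/\cF_{i, j - 1}.
\]
For this, see \cite[2.9 and its proof]{RX17}.

Second,
\begin{equation} \label{rational}
H^0(Y, \cO_Y) = \overline{R} \qquad \text{and} \qquad H^n(Y, \cO_Y) = 0 \quad \text{for } n > 0.
\end{equation}
Indeed, by \cite[3.3]{DP94}, the map $Y \to \Spec \overline{R}$ is \'etale locally the flag resolution of a product of special fibers of local models for $\GL_2$. These are normal and have rational singularities \cite[Thm.~B]{PR03}, a property that does not depend on the resolution \cite[Thm.~1]{CR11}.

By \eqref{Jordan}, the only $\sigma$-stable subspaces of $\cH_i(x)$ are the $K_j := \Ker(\sigma - 1)^j$. Hence exactly one point $y \in Y(k)$ is fixed by $\sigma$, the one with $\cF_{i, j} = K_j$. It is fixed by all of $P$, since $Y(k)$ is a single point when $p = 2$. The fiber of $\cH_{i, j}$ at $y$ is $K_{j + 1}/K_{j - 1}$, so
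\begin{equation} \label{unipotent}
\text{each $\sigma \in P \setminus \{1\}$ acts on each plane $\cH_{i, j}(y)$ by a nontrivial unipotent matrix.}
\end{equation}

\subsection{The choice of coordinates} \label{coordinates}
We work over the regular local ring $B := \cO_{Y, y}$, whose maximal ideal we call $\fm$. We number the $d$ pairs $(i, j)$ by $a = 1, \dots, d$ in such a way that $(i, j - 1)$ precedes $(i, j)$, and we write $\omega_a \subset \cH_a$ for $\omega_{i, j} \subset \cH_{i, j}$ and set $\cQ_a := \cH_a/\omega_a$.

The Gauss--Manin connection $\nabla$ defines a filtration of the free module $\cT := \Der_k(B)$ of rank $d$. Namely, $\cT^a$ consists of those $\xi$ for which $\nabla_\xi$ preserves the first $a$ of the subbundles $\cF_{i, j}$. For $\xi \in \cT^{a - 1}$, the operator $\nabla_\xi$ acts on $\cH_a$, and $\cT^a$ is the kernel of the resulting Kodaira--Spencer map
\[
\KS_a\colon \cT^{a - 1} \to \Hom(\omega_a, \cQ_a).
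\]
By induction on $a$, the description of first order deformations and Nakayama's lemma show that $\KS_a$ is surjective and that $\cT^a$ is a direct summand of rank $d - a$.

Following \cite[\S3]{RX17}, we define a surjection $q_a\colon \cH_a \to \cN_a$ onto a line bundle. If $j \ge 2$, then $\cN_a := \omega_{i, j - 1}$ and $q_a$ is multiplication by $\varpi$. If $j = 1$, then $\cN_a := \omega_{i', e}^{\otimes p}$, where $i = \Frob \circ\, i'$, and $q_a$ is the composite
\[
\cH_{i, 1} = \varpi^{e - 1}\cH_i \simeq \cH_i/\varpi\cH_i \xrightarrow{\Ver} \omega_{i'}^{(p)}/\varpi\omega_{i'}^{(p)} \to \omega_{i', e}^{(p)} = \cN_a.
\]
Frobenius pullbacks carry canonical connections, and Verschiebung is horizontal. So, in both cases, for $\xi \in \cT^{a - 1}$ the operator $\nabla_\xi$ acts on $\cN_a$ and commutes with $q_a$. All these constructions are $P$-equivariant.

Choose generators $w$ of $\omega_a$ and $n$ of $\cN_a$, and write $q_a(w) = h_a n$ with $h_a \in B$. The ideal $(h_a)$ is $P$-stable. By \eqref{unipotent}, the plane $\cH_a(y)$ has only one stable line, so $\omega_a(y)$ is the kernel of $q_a$ at $y$, and $h_a \in \fm$. For $\xi \in \cT^{a - 1}$, differentiation then gives
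\[
q_a(\nabla_\xi w) \equiv \xi(h_a) n \bmod \fm.
\]
Thus the differential $dh_a$ vanishes on $\cT^a(y)$ but not on $\cT^{a - 1}(y)$. It follows that $h_1, \dots, h_d$ is a regular system of parameters of $B$ and that $dh_{a + 1}, \dots, dh_d$ restrict to a basis of the dual of $\cT^a$. Setting $B_a := B/(h_{a + 1}, \dots, h_d)$, we conclude that
\begin{equation} \label{transversal}
\cT \otimes_B B_a = \Der_k(B_a) \oplus (\cT^a \otimes_B B_a).
\end{equation}

\begin{lemma} \label{cyclic}
If $\#P = p$, then the $P$-module $\fm$ is acyclic.
\end{lemma}

\begin{proof}
The ideal $\fm$ has a stable filtration with the graded pieces $h_aB_a$, so we fix $a$ and show that $h_aB_a$ is acyclic. We restrict all the bundles to $B_a$. By \eqref{transversal}, the intersection of $\Der_k(B_a)$ and $\cT^{a - 1} \otimes_B B_a$ is a $P$-stable free module of rank $1$ on which $\KS_a$ is an isomorphism. Let $\xi$ be a generator. We have equivariant isomorphisms
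\[
h_aB_a \simeq \omega_a \otimes \cN_a^{-1} \simeq \cQ_a^{\otimes (p - 1)} \otimes \cL, \qquad \text{where} \quad \cL := \cQ_a^{\otimes (-p)} \otimes \det(\cH_a) \otimes \cN_a^{-1}.
\]
The operator $\nabla_\xi$ acts on each factor of $\cL$, the first being a Frobenius pullback, and hence it acts on
\[
\cV := \Sym^{p - 1}(\cH_a) \otimes \cL.
\]
By \eqref{unipotent}, a generator of $P$ acts on $\cV(y)$ by a single Jordan block of size $p$. So there is a $v \in \cV$ whose $P$-translates form a $B_a$-basis, and $\cV = \bigoplus_{\sigma \in P} \sigma(B_a v)$ is an induced module. It remains to realize $h_aB_a$ as a direct summand of the $P$-module $\cV$.

The powers of $\omega_a$ define a filtration $\cV = \cV^0 \supset \dots \supset \cV^{p - 1} \supset \cV^p = 0$ with $\cV/\cV^1 \simeq h_aB_a$. For $1 \le r \le p - 1$, the operator $\nabla_\xi$ sends $\cV^r$ into $\cV^{r - 1}$, and the induced map $\cV^r/\cV^{r + 1} \to \cV^{r - 1}/\cV^r$ is the isomorphism given by $r \cdot \KS_a(\xi)$. Therefore, the additive map
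\[
\cV \xrightarrow{\nabla_\xi} \cV \to \cV/\cV^{p - 1}
\]
restricts to a bijection on $\cV^1$, and its kernel is a complement of $\cV^1$. This kernel does not change when $\xi$ is multiplied by a unit, so it is $P$-stable. It is the desired summand.
\end{proof}

\begin{lemma} \label{four}
If $P \simeq (\bZ/2\bZ)^2$, then the $P$-module $\fm$ is acyclic.
\end{lemma}

\begin{proof}
Here $p = 2$, $e = 1$, and $B = \overline{R}$. Completion is a faithfully flat base change over $B^P$, so we may assume that $B$ is complete. We first improve the coordinates, and then compare the action with one by M\"obius transformations.

The splittings of $q_a$ form a torsor under
\[
\Hom(\cN_a, \Ker q_a) \simeq \det(\cH_a) \otimes \cN_a^{\otimes(-2)}.
\]
The polarization trivializes $\det(\cH_a)$, and $\cN_a^{\otimes 2}$ is the fourth power of an equivariant line bundle. The product of the four translates of a generator trivializes such a power. Hence the splittings form an equivariant torsor under $B$. Let $s$ be one of them, and let $s_0$ be the invariant splitting over $B[1/h_a]$ whose image is $\omega_a$. Since $w - h_a s(n)$ generates $\Ker q_a$, we have $s - s_0 = 1/t_a$ for a unit multiple $t_a$ of $h_a$. Thus $B = k[[t_1, \dots, t_d]]$, and
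\begin{equation} \label{Mobius}
\sigma(1/t_a) = 1/t_a + c_a(\sigma), \qquad \text{with} \quad c_a(\sigma) \in B^\times \quad \text{for } \sigma \neq 1.
\end{equation}
Indeed, the cocycle $c_a(\sigma) = \sigma s - s$ does not vanish at $y$, because of \eqref{unipotent}.

We claim that for every $k$-linear action of $P$ on a power series ring that satisfies \eqref{Mobius}, the ideals $J := (t_1 \cdots t_d)$ and $\fm$ are acyclic, and we induct on $d$. If $d = 1$, then $\sigma t_1 - t_1$ has valuation $2$ for each $\sigma \neq 1$. The action is thus weakly ramified, and $J = \fm$ is free over the group ring $B^P[P]$ by \cite[Thm.~1.1]{Koc04}.

Let $d \ge 2$. The ideals generated by the squarefree monomials of a given degree filter $\fm/J$. The graded pieces are direct sums of the analogues of $J$ in the quotients $k[[t_a : a \in I]]$ of $B$, for nonempty $I \subsetneq \{1, \dots, d\}$. These quotients inherit \eqref{Mobius}, so $\fm/J$ is acyclic by induction, and it suffices to treat $J$.

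Write $c_a = \overline{c}_a + \varepsilon_a$, where $\overline{c}_a\colon P \to k$ is an injective homomorphism and $\varepsilon_a$ is a cocycle with values in $\fm$. Adding an element of $\fm$ to $1/t_a$ multiplies $t_a$ by a unit and changes $\varepsilon_a$ by the corresponding coboundary. Since $H^1(P, \fm/J) = 0$, we may arrange that each $\varepsilon_a$ has values in $J$. It then has values in $\fm^3$. For $d \ge 3$ this is clear. For $d = 2$, the cocycle identity shows that $\sigma$ fixes $\varepsilon_a(\sigma)$, while for $\sigma \neq 1$ we have $(\sigma - 1)\fm^3 \subset \fm^4$ and
\[
(\sigma - 1)(t_1t_2) \equiv t_1t_2\,(\overline{c}_1(\sigma)t_1 + \overline{c}_2(\sigma)t_2) \not\equiv 0 \bmod \fm^4.
\]
So the coefficient of $t_1t_2$ in $\varepsilon_a(\sigma)$ vanishes.

Define a second action $\sigma \mapsto \sigma_0$ of $P$ by $\sigma_0(t_a) := t_a/(1 + \overline{c}_a(\sigma)t_a)$. Then $\sigma t_a - \sigma_0 t_a \in \fm^5$, so
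\begin{equation} \label{close}
(\sigma - \sigma_0)(\fm^r) \subset \fm^{r + 4} \qquad \text{for every } r.
\end{equation}
Set $\nu := \prod_{\sigma} \sigma_0(t_1)$. By the Vandermonde determinant, the four series $\sigma_0(t_1)$ are linearly independent modulo $t_1^5$, so they form a basis of $t_1k[[t_1]]$ over $k[[\nu]]$. Let $\theta$ be the projection onto $k[[\nu]]t_1$ with respect to this basis. It preserves the ideals $(t_1^{4r + 1})$, so it lowers the order of vanishing by at most $3$. We extend it continuously and $k[[t_2, \dots, t_d]]$-linearly to $J$. By construction, $\sum_\sigma \sigma_0\theta\sigma_0^{-1}$ is the identity of $J$. By \eqref{close}, the endomorphism $\sum_\sigma \sigma\theta\sigma^{-1}$ of $J$ differs from the identity by an operator that raises the $\fm$-adic order by at least $1$, and so is bijective. By \eqref{trace}, the module $J$ is acyclic.
\end{proof}

\begin{thm} \label{Hilbert-holds}
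If either $F_0 \not\subset F$ or $F/F_0$ is unramified above $p$, then $H^1(G, R_x) = 0$ for every $x \in \sM(k)$ and every subgroup $G \subset G_x$. In particular, coarse base change holds at $p$ for $\sM$, and it continues to hold after the addition of any level structure prime to $p$.
\end{thm}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of the image of $G$ in $G_x/\{\pm 1\}$. The group $H^1(G, R_x)$ embeds into $H^1(P, R_x)$, so we may assume that $P \neq 1$ and use the notation above.

We first check that $\overline{R} \to B$ induces an isomorphism on Tate cohomology. If $p = 2$, then $B = \overline{R}$, so we assume that $\#P = p$. The fixed locus $Y^P$ is proper over $\overline{R}$, and so all its points specialize to $y$. We cover $Y$ by a $P$-stable affine neighborhood $V_0$ of $y$, which necessarily contains $Y^P$, and by finitely many $P$-stable affine opens that miss $Y^P$. By \eqref{rational}, the alternating \v{C}ech complex of this cover is a finite resolution of $\overline{R}$. Every summand in it other than $\cO(V_0)$ is the ring of an affine scheme with a free action, and hence is acyclic. Thus $\overline{R} \to \cO(V_0)$ is an isomorphism on Tate cohomology. The Tate cohomology of $\cO(V_0)$ is a module over $\cO(V_0)^P/\Tr(\cO(V_0))$, whose only maximal ideal is the image of $y$. It is therefore unchanged by the localization $\cO(V_0) \to B$.

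By Lemmas \ref{cyclic} and \ref{four}, the map $k \to B$ is also an isomorphism on Tate cohomology, so $\overline{R}/k$ is acyclic. Let $W_0 \subset R_x$ be the strict Henselization of $\bZ_{(p)}$. The module $R_x/W_0$ has no $p$-torsion, and its reduction modulo $p$ is $\overline{R}/k$. So multiplication by $p$ is bijective on its Tate cohomology, which is killed by $\#P$ and hence vanishes. We conclude that
\[
H^1(P, R_x) = H^1(P, W_0) = \Hom(P, W_0) = 0.
\]
The last claim follows from \eqref{H1}, because the locus of failure is closed and a level structure prime to $p$ replaces $G_x$ by a subgroup without changing $R_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-Hilbert}]
Theorems \ref{Hilbert-fails} and \ref{Hilbert-holds} give the equivalence of (i) and (iii). The coarse space $M'$ of $\sM_{\bF_p}$ is normal because $\sM_{\bF_p}$ is, so (ii) implies (i).

For the converse, the finite homeomorphism $M' \to M_{\bF_p}$ is an isomorphism over the open set where $G_x = \{\pm 1\}$. We check that this open set is dense. The ordinary locus is dense, since its complement in the splitting model is the union of the divisors of the Hasse invariants \cite[\S3]{RX17}. The automorphisms of an ordinary $k$-point extend to its canonical lift, so, by Lemma \ref{auts}~(b), all but finitely many such points have $G_x = \{\pm 1\}$. Thus $M' \to M_{\bF_p}$ is finite and birational, and it is an isomorphism if $M_{\bF_p}$ is normal.
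\end{proof}

\end{document}
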